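\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{{\bf 1}}
\newcommand{\Lie}{{\bf L}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{{\rm id}}
\newcommand{\de}{{\rm d}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\kg}{{\mathfrak k}}
\newcommand{\pg}{{\mathfrak p}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\RR}{{\mathbb R}}

\begin{document}

\title[H-groups from local groups]{Integration of Banach-Lie algebras to H-groups by generators and relations}
\author{Claude}
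\date{Autonomous unpublished manuscript}

\begin{abstract}
Belti\c t\u a and Pelletier proved that every real Banach-Lie algebra is the Lie algebra of an H-group, that is, a group with smooth operations whose underlying set is the orbit space of a free pseudogroup on a Banach manifold. We give a short proof that uses only the Baker-Campbell-Hausdorff series. The group is presented by generators and relations read off from the local group, and its atlas consists of translates of the local group, whether or not these embed. We verify that the result is the H-group they construct from the path algebra. We also give a short, separate treatment of their theorem on leaf spaces of foliations without holonomy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every real Banach-Lie algebra has a local Lie group, given by the Baker-Campbell-Hausdorff series \cite{Bi38}, but it need not have a global one \cite{EK64}, \cite{DL66}. One way of restoring Lie's third theorem is to admit more general integrating objects. Plaisant \cite{Pl80} treated separable algebras by means of the Q-manifolds of Barre \cite{Ba73}. Wockel \cite{Wo11} used \'etale Lie 2-groups, and Miyamoto \cite{Mi25} used diffeological groups for central extensions with diffeologically discrete period groups. A result that involves ordinary groups and puts no restriction on the algebra is due to Belti\c t\u a and Pelletier \cite[Th.~4.7]{BP}: \emph{every real Banach-Lie algebra $\g$ is isomorphic to the Lie algebra of an H-group}.

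Their proof integrates the path algebra of $\g$ by a theorem of \'Swierczkowski \cite{Sw71}, and divides the resulting group by the integral subgroup of the loop algebra. The quotient is shown to be an H-manifold by means of Banach-Lie groupoids, the Frobenius theorem and holonomy. Its Lie algebra is then identified through the functoriality of the Lie algebra of an H-group.

The purpose of this note is to prove the same theorem with none of these tools (Theorem~\ref{LieIII}). We take the abstract group $G$ generated by the local group $U$ of $\g$, and use the translates of the natural map $e\colon U\to G$ as charts. The classical obstruction to integrability is that $e$ may fail to be injective near $0$. An H-atlas does not have to be locally injective. It only needs a free pseudogroup of transition maps, and here the transition maps are local translations, each of which is determined near a point by its value at that point.

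Both ingredients are old. The group generated by a local group goes back to Mal'cev \cite{Ma41}, and underlies the study of enlargibility in \cite{EK64}. Fernandes and Michiels \cite{FM20} study it, for finite-dimensional local groupoids, under the name of associative completion. The atlas of translates is the usual way to build a Lie group from an identity neighbourhood \cite[Ch.~III, \S 1, no.~9]{Bou}. For related uses of non-injective charts, see \cite{vE84} and \cite{Vi23}. Our contribution is the observation that these two constructions already prove the theorem of \cite{BP}.

The note is organized as follows. Section~\ref{Sect2} recalls the definitions, and makes explicit a convention on tangent maps that is implicit in \cite{BP} (Remark~\ref{lifts}). Section~\ref{Sect3} contains the whole proof of the integration theorem. The last two sections are not used in that proof. In Section~\ref{Sect4} we prove that the leaf space of a foliation without holonomy is an H-manifold (Theorem~\ref{leaf}). We also prove the version for equivalence relations (Theorem~\ref{relation}), where we have to state one hypothesis that \cite{BP} uses without listing it. In Section~\ref{Sect5} we show that our H-group is the one constructed in \cite{BP} (Proposition~\ref{same}).

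\subsection*{General notation}
Manifolds are smooth and modeled on real Banach spaces. The words ``for small $z$'' mean for all $z$ in a neighbourhood of $0$, which may depend on the data already fixed.

\section{H-structures}\label{Sect2}

In this section we recall the notions from \cite[\S\S 2 and 4]{BP} that occur in the statement of the theorem. The finite-dimensional H-manifolds are due to Pradines; see \cite[\S 1]{BP}.

\begin{definition}
An \emph{H-atlas} $(M,\pi,\Gamma,S)$ on a set $S$ consists of a manifold $M$, a surjection $\pi\colon M\to S$, and a pseudogroup $\Gamma$ of diffeomorphisms between open subsets of $M$, such that:
\begin{enumerate}[{\rm(i)}]
\item $\pi\circ h=\pi$ on the domain of every $h\in\Gamma$;
\item if $\pi(p)=\pi(q)$, then exactly one germ of an element of $\Gamma$ sends $p$ to $q$.
\end{enumerate}
Equivalently, the orbits of $\Gamma$ are the fibers of $\pi$, and $\Gamma$ is \emph{free}: an element that fixes a point is the identity near that point. An \emph{H-manifold} is a set with an H-atlas, two atlases being identified if there is an equivalence of their pseudogroups that commutes with the maps to $S$.
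\end{definition}

The product of two H-atlases is an H-atlas, with germs $h_1\times h_2$. A map $f\colon S\to S'$ of H-manifolds is \emph{smooth} if, whenever $f(\pi(p))=\pi'(p')$, it has a \emph{lift}, that is, a smooth germ $\hat f\colon(M,p)\to(M',p')$ with $\pi'\circ\hat f=f\circ\pi$. It is a \emph{submersion} if the lifts can be chosen to be submersions.

The tangent space $TS$ is the quotient of $TM$ by the tangent maps of the elements of $\Gamma$. By freeness, $T_p\pi\colon T_pM\to T_{\pi(p)}S$ is bijective, and this gives $T_{\pi(p)}S$ its Banach space structure. Vector fields on $S$ are identified with $\Gamma$-invariant vector fields on $M$, and their bracket is computed on $M$.

\begin{definition}
An \emph{H-group} is a group $G$ with an H-manifold structure for which $(a,b)\mapsto ab^{-1}$ is smooth. Let $L_g$ denote left translation by $g$. For $u\in T_\one G$ put $\Lc_u(g):=T_\one(L_g)u$. The \emph{Lie algebra} $\Lie(G)$ is the space $T_\one G$ with the bracket $[u,v]:=[\Lc_u,\Lc_v](\one)$.
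\end{definition}

\begin{remark}\label{lifts}
Tangent maps are computed from lifts. If a fiber of $\pi$ contains a nonconstant smooth curve, two lifts of the same map may have different derivatives. For instance, when a point is presented as $\RR$ modulo all translations \cite[Ex.~2.23]{BP}, every smooth germ lifts the identity. Thus $T(L_g)$ refers in general to a choice of lifts, up to composition with elements of $\Gamma$. The group constructed in \cite{BP} is a quotient of a Banach-Lie group, and comes with the lifts induced by the left translations of that group. We shall write down our lifts explicitly, and Proposition~\ref{same} shows that they are the same ones.
\end{remark}

\section{Group H-manifolds generated by local groups}\label{Sect3}

In this section we prove the integration theorem. Let $\g$ be a real Banach-Lie algebra. The only result we quote is the existence of its local group \cite[Ch.~II, \S 7, and Ch.~III, \S 4, no.~2]{Bou}. Namely, if $U\subseteq\g$ is a sufficiently small open ball centered at $0$, then the Baker-Campbell-Hausdorff series
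\begin{equation}\label{BCH}
x*y=x+y+\tfrac12[x,y]+(\text{terms of degree}\ge3)
\end{equation}
defines an analytic map $U\times U\to\g$ such that $x*0=0*x=x$, $x*(-x)=0$, and
\[
(x*y)*z=x*(y*z)\quad\text{whenever }x,\,y,\,z,\,x*y,\,y*z\in U.
\]

Let $G$ be the abstract group with one generator $e(x)$ for each $x\in U$, and with the relations
\begin{equation}\label{rel}
e(x)e(y)=e(x*y)\quad\text{whenever }x,\,y,\,x*y\in U.
\end{equation}
These give $e(0)=\one$ and $e(-x)=e(x)^{-1}$. Regard $M:=G\times U$ as a disjoint union of copies of $U$, and define the surjection
\[
\pi\colon M\to G,\qquad \pi(g,x):=g\,e(x).
\]
For $p=(g,x)\in M$ and $z\in U$ with $x*z\in U$, put $p\cdot z:=(g,x*z)$. By \eqref{rel} and associativity, for small $z,w$ we have
\begin{equation}\label{action}
\pi(p\cdot z)=\pi(p)e(z),\qquad (p\cdot z)\cdot w=p\cdot(z*w).
\end{equation}
Associativity also shows that $z\mapsto p\cdot z$ is a diffeomorphism from a neighbourhood of $0\in\g$ onto a neighbourhood of $p$, with inverse $(g,y)\mapsto(-x)*y$. We use $z$ as a coordinate around $p$.

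Let $\Gamma$ be the set of all diffeomorphisms $h$ between open subsets of $M$ such that $\pi\circ h=\pi$ and, for each $p$ in the domain of $h$,
\begin{equation}\label{equiv}
h(p\cdot z)=h(p)\cdot z\quad\text{for small }z.
\end{equation}

\begin{lemma}\label{atlas}
The quadruple $(M,\pi,\Gamma,G)$ is an H-atlas.
\end{lemma}

\begin{proof}
The conditions defining $\Gamma$ are local, hold for the identity, and are stable under composition and inversion. Hence $\Gamma$ is a pseudogroup. By \eqref{equiv}, the germ of $h\in\Gamma$ at $p$ is determined by $h(p)$.

If $\pi(p)=\pi(q)$, define a diffeomorphism by $h(p\cdot z):=q\cdot z$ for $z$ in a small open ball around $0$. It sends $p$ to $q$, and it preserves $\pi$ by the first formula in \eqref{action}. By the second formula, for each such $z$ and for small $w$,
\[
h((p\cdot z)\cdot w)=q\cdot(z*w)=(q\cdot z)\cdot w=h(p\cdot z)\cdot w.
\]
Thus $h\in\Gamma$.
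\end{proof}

\begin{lemma}\label{group}
With this atlas, $G$ is an H-group.
\end{lemma}

\begin{proof}
For every $g\in G$ there is a smooth germ $c_g\colon(\g,0)\to(\g,0)$ with
\[
g\,e(z)\,g^{-1}=e(c_g(z))\quad\text{for small }z.
\]
Indeed, for $g=e(x)$ we may take $c_g(z)=(x*z)*(-x)$, by \eqref{rel}. An arbitrary $g$ is a finite product of elements $e(x)$, and we compose the corresponding germs.

Now let $p,q,r\in M$ satisfy $\pi(r)=\pi(p)\pi(q)^{-1}$. For small $z,w$,
\[
\pi(p\cdot z)\,\pi(q\cdot w)^{-1}
=\pi(p)\,e(z*(-w))\,\pi(q)^{-1}
=\pi\bigl(r\cdot c_{\pi(q)}(z*(-w))\bigr).
\]
Hence $(p\cdot z,\,q\cdot w)\mapsto r\cdot c_{\pi(q)}(z*(-w))$ is a smooth lift of $(a,b)\mapsto ab^{-1}$ that sends $(p,q)$ to $r$.
\end{proof}

The left translation $L_g$ lifts to the diffeomorphism
\[
\ell_g\colon M\to M,\qquad \ell_g(g',x):=(gg',x).
\]
These maps form an action of $G$ on $M$. They satisfy $\ell_g(p\cdot z)=\ell_g(p)\cdot z$, and so they normalize $\Gamma$. Put $o:=(\one,0)\in M$, so that $T_oM=\g$.

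\begin{theorem}\label{LieIII}
For every real Banach-Lie algebra $\g$, the group $G$ is an H-group and $T_o\pi\colon\g\to\Lie(G)$ is an isomorphism of Banach-Lie algebras.
\end{theorem}

\begin{proof}
By Lemmas \ref{atlas} and \ref{group}, $G$ is an H-group and $T_o\pi$ is an isomorphism of Banach spaces. For $u\in\g$ define a smooth vector field on $M$ by
\[
X_u(p):=\frac{\de}{\de t}\Big\vert_{t=0}p\cdot(tu).
\]
It is $\Gamma$-invariant by \eqref{equiv}, it is invariant under every $\ell_g$, and $X_u(o)=u$. It therefore represents the left-invariant vector field on $G$ whose value at $\one$ is $(T_o\pi)u$.

On $\{\one\}\times U$, formula \eqref{BCH} gives $X_u(x)=u+\frac12[x,u]+O(\|x\|^2)$. Consequently
\[
[X_u,X_v](o)=\de X_v(0)u-\de X_u(0)v=\tfrac12[u,v]-\tfrac12[v,u]=[u,v],
\]
which says that $T_o\pi$ preserves brackets.
\end{proof}

\begin{remark}
We add two comments on the proof.
\begin{enumerate}
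\item Suppose that $e^{-1}(\one)$ contains no nonconstant smooth curve. Let $f,f'$ be smooth maps into $M$ with $\pi\circ f=\pi\circ f'$ and $f(t_0)=f'(t_0)=p$. Near $t_0$ write $f=p\cdot z$ and $f'=p\cdot w$. Then $e((-z)*w)=\one$, so the smooth map $(-z)*w$ vanishes near $t_0$, and $f=f'$ there. In this case our atlas is a Q-atlas in the sense of \cite[Ex.~2.8]{BP}, and no choice of lifts is involved.
\item We used only that $e$ satisfies \eqref{rel} and that its image generates $G$. The proof therefore applies to every quotient of $G$, including the trivial group, whose atlas is then like the one in Remark~\ref{lifts}. This is why we also identify the group in Section~\ref{Sect5}: Theorem~\ref{LieIII} produces the integration of \cite{BP}, and not a degenerate substitute for it.
\end{enumerate}
\end{remark}

\section{H-manifold structures on leaf spaces}\label{Sect4}

This section treats the other principal result of \cite{BP}. We use Haefliger's description of holonomy by local submersions \cite{Ha62}, which needs neither paracompactness nor special coverings. We begin with a lemma for comparing atlases.

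\begin{lemma}\label{compare}
Let $(M,\pi,\Gamma,S)$ be an H-atlas and $j\colon M'\to M$ a local diffeomorphism with $\pi\circ j$ surjective. Let $\Gamma'$ be a pseudogroup on $M'$ whose orbits are the fibers of $\pi\circ j$, and whose germs are carried by $j$ to germs of $\Gamma$. Then $(M',\pi\circ j,\Gamma',S)$ is an H-atlas defining the same H-manifold.
\end{lemma}

\begin{proof}
A germ of $\Gamma'$ that fixes a point is carried to a germ of $\Gamma$ that fixes a point, so it is the identity. Thus $\Gamma'$ is free. By uniqueness, $j$ identifies the germ of $\Gamma'$ from $p$ to $q$ with the germ of $\Gamma$ from $j(p)$ to $j(q)$. The diffeomorphisms that are locally of the form $h\circ j$, with $h\in\Gamma$, therefore form an equivalence of pseudogroups over $S$.
\end{proof}

\subsection{Foliations without holonomy}

Let $\Fc$ be a regular foliation of a manifold $N$. A \emph{distinguished map} is a submersion $f$, defined on an open subset of $N$, with $\Ker Tf=T\Fc$. Near a common point, two distinguished maps satisfy $f'=\gamma\circ f$ for a unique germ of a diffeomorphism $\gamma$, their \emph{transition germ}. The holonomy of a loop in a leaf is obtained by covering the loop with successive distinguished maps, returning to the first, and composing the transition germs. Up to conjugacy it does not depend on the maps used. The foliation is \emph{without holonomy} if this germ is the identity for every loop in every leaf.

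A foliated atlas gives surjective distinguished maps $f_\alpha\colon V_\alpha\to T_\alpha$ whose domains cover $N$ and whose fibers, the plaques, are connected. Put $\Tc:=\bigsqcup_\alpha T_\alpha$, and let $\Gamma_\Tc$ be the pseudogroup on $\Tc$ generated by the transition germs. Let $\pi_\Tc\colon\Tc\to N/\Fc$ send $t\in T_\alpha$ to the leaf containing $f_\alpha^{-1}(t)$. The transition germs preserve $\pi_\Tc$, and two plaques of one leaf are joined by a finite chain of intersecting plaques. So the orbits of $\Gamma_\Tc$ are the fibers of $\pi_\Tc$.

\begin{theorem}[{cf. \cite[Cor.~3.12 and Prop.~3.13]{BP}}]\label{leaf}
If $\Fc$ is without holonomy, then the following assertions hold for every foliated atlas.
\begin{enumerate}[{\rm(a)}]
\item The quadruple $(\Tc,\pi_\Tc,\Gamma_\Tc,N/\Fc)$ is an H-atlas, and the H-manifold it defines does not depend on the foliated atlas.
\item The equivalence relation defined by $\pi_\Tc$ is a split immersed submanifold of $\Tc\times\Tc$, and both of its projections onto $\Tc$ are \'etale.
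\item The quotient map $q\colon N\to N/\Fc$ is a submersion, with lifts $f_\alpha$, and $\Ker T_xq=T_x\Fc$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A germ of $\Gamma_\Tc$ that fixes a point is a composite of transition germs along a closed chain of plaques. Since plaques are connected, it is the holonomy of a loop, hence the identity. So $\Gamma_\Tc$ is free. Any two foliated atlases are contained in their union, and Lemma~\ref{compare} applies to the inclusions of the corresponding manifolds $\Tc$.

(b) The relation is the union of the graphs of the elements of $\Gamma_\Tc$. By freeness, two graphs through one point agree near it. We may therefore take these graphs as open submanifolds, and each has the stated properties.

(c) We have $q=\pi_\Tc\circ f_\alpha$ on $V_\alpha$. Composing $f_\alpha$ with elements of $\Gamma_\Tc$ gives the remaining lifts, and all of them are distinguished maps.
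\end{proof}

\subsection{Equivalence relations}

The next proof adapts the slicing argument used for Godement's criterion \cite[Part~II, Ch.~III, \S 12]{Se92}. A single construction gives both the foliation and the absence of holonomy.

\begin{theorem}[{cf. \cite[Th.~3.16]{BP}}]\label{relation}
Let $\Rc$ be an equivalence relation on a manifold $N$, endowed with a manifold structure such that:
\begin{enumerate}[{\rm(i)}]
\item the projections $p_1,p_2\colon\Rc\to N$ are submersions with connected fibers;
\item the inclusion $\Rc\to N\times N$ is a split immersion;
\item there are subspaces $E_x\subseteq T_xN$ such that, at every $(x,y)\in\Rc$, one has $\Ker Tp_2=E_x\times\{0\}$ and $\Ker Tp_1=\{0\}\times E_y$.
\end{enumerate}
Then the classes of $\Rc$ are the leaves of a regular foliation $\Fc$ without holonomy, and $T_x\Fc=E_x$. In particular, Theorem~\ref{leaf} applies to $N/\Rc$.
\end{theorem}

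\begin{proof}
Fix $y\in N$. The space $E_y\times\{0\}$ is complemented in $T_{(y,y)}\Rc$, hence in $T_yN\times T_yN$. So $E_y$ is complemented in $T_yN$, and we may choose a submanifold $Y$ through $y$ with $T_yY\oplus E_y=T_yN$.

Let $(x,y)\in\Rc$ and $v\in T_xN$. The vectors $w$ with $(v,w)\in T_{(x,y)}\Rc$ form a coset of $E_y$, which meets $T_yY$ exactly once. By the inverse function theorem, $p_1$ maps some open neighbourhood $W$ of $(x,y)$ in the submanifold $p_2^{-1}(Y)$ diffeomorphically onto an open subset of $N$. Then
\[
f_W:=p_2\circ(p_1\vert_W)^{-1}\colon p_1(W)\to Y
\]
is a submersion, with $\Ker Tf_W=E$ by (iii). Its germ at $x$ does not depend on $W$.

As $(x,y)$ varies, these submersions define a foliation $\Fc$ tangent to $E$. The map $p_1$ identifies $W\cap p_2^{-1}(y)$ with $f_W^{-1}(y)$. Hence it identifies the connected manifold $p_2^{-1}(y)$ with the class of $y$, as an open subset for the leaf topology. Since the classes partition $N$, they are the leaves.

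Finally, a loop $c$ in the leaf of $y$ gives a loop $(c,y)$ in $p_2^{-1}(y)$. Cover it with finitely many successive sets $W$ as above. Consecutive maps $f_W$, including the last and the first, have the same germ at the point where one passes from one to the next. All transition germs are thus the identity, and so is the holonomy of $c$.
\end{proof}

\begin{remark}
Only (i) and (ii), together with paracompactness, are listed as hypotheses in \cite[Th.~3.16]{BP}. Condition (iii) says that the tangent space of a class is the same whichever fiber represents that class, which is presupposed by part (d) of that theorem. The proof given there starts by regarding $\Rc$ as a Banach-Lie groupoid. This implies (iii), since translations and inversion identify the fibers. We make no claim in the absence of (iii). Nor do we reprove the existence of the ``nice'' atlases of \cite[\S 3.1]{BP}, since any foliated atlas serves here.

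Condition (iii) does not follow from (i) and (ii). Let $N=\ell^1([0,1])/\Lambda$, where $\Lambda$ is the discrete group of finitely supported integer families. The functionals $\lambda(v)=\sum_\theta\theta v_\theta$ and $\mu(v)=\sum_\theta(1-\theta)v_\theta$ both map $\Lambda$ onto $\RR$. Hence the integral subgroup $\Rc$ of $N\times N$ with Lie algebra $\{(v,w)\mid\lambda(v)=\mu(w)\}$ equals $N\times N$ as a set. For the same reason, the kernels of $p_2$ and $p_1$ are the images of $\Ker\lambda\times\{0\}$ and $\{0\}\times\Ker\mu$, so they are connected. Thus (i) and (ii) hold, while (iii) fails because $\Ker\lambda\neq\Ker\mu$.
\end{remark}

\section{Comparison with the path group construction}\label{Sect5}

In this section we identify the H-group of Theorem~\ref{LieIII}. Let $P$ be a connected and simply connected Banach-Lie group with Lie algebra $\pg$. Let $\rho\colon\pg\to\g$ be a continuous homomorphism with a bounded linear right inverse $\eta$, and let $K\subseteq P$ be the normal integral subgroup with Lie algebra $\kg:=\Ker\rho$. The H-group in \cite[Th.~4.7]{BP} is the leaf space $P/K$ of the foliation by cosets, in the case where $\pg$ is the algebra of continuous paths in $\g$ starting at $0$ and $\rho$ is evaluation at the endpoint.

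We use the monodromy principle \cite[Ch.~III, \S 6, no.~1]{Bou}: a map from a neighbourhood of $\one\in P$ to an abstract group that is multiplicative near $\one$ agrees near $\one$ with a homomorphism defined on $P$.

\begin{proposition}\label{same}
If the ball $U$ is small enough, then there is an isomorphism of H-groups $P/K\simeq G$ under which the left translations of $P$ induce the lifts $\ell_g$. In particular, if $\g$ is the Lie algebra of a connected and simply connected Banach-Lie group, then $G$ is that group.
\end{proposition}

\begin{proof}
Let $B\subseteq\kg$ be a small open ball around $0$. On the small identity neighbourhood $V:=\exp(B+\eta(U))\simeq B\times U$, define $f(\exp\xi):=\rho(\xi)$. Since $\rho$ commutes with the series \eqref{BCH},
\begin{equation}\label{f}
f(v\exp\zeta)=f(v)*\rho(\zeta)\quad\text{for }v\in V\text{ and small }\zeta\in\pg.
\end{equation}
Thus $\Ker T_vf$ is the left translate of $\kg$. The fibers of $f$ are connected, so they are plaques of the foliation by cosets, and
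\begin{equation}\label{coset}
\exp\xi\in\exp(\eta(\rho(\xi)))K\quad\text{for }\xi\in B+\eta(U).
\end{equation}

\emph{The groups.} After shrinking $U$, and $V$ with it, we may apply \eqref{coset} to $\xi=\eta(x)*\eta(y)$ for all $x,y\in U$. Then $x\mapsto\exp(\eta(x))K$ satisfies the relations \eqref{rel}, and so defines a homomorphism $\psi\colon G\to P/K$.

By the monodromy principle, there is a homomorphism $\phi\colon P\to G$ with $\phi(\exp\xi)=e(\rho(\xi))$ for small $\xi$. It is trivial on $K$, which is generated by the exponentials of small elements of $\kg$. Since $e(x)=e(x/n)^n$ for $n\ge1$, we get $\phi(\exp\eta(x))=e(x)$ for all $x\in U$. By \eqref{coset} it follows that $\phi=e\circ f$ on $V$, and that $\psi$ and the map $P/K\to G$ induced by $\phi$ are mutually inverse on generators. We use them to identify the two groups.

\emph{The atlases.} The maps $f_a(av):=(a,f(v))$, for $a\in P$ and $v\in V$, come from a foliated atlas with $\Tc=P\times U$, the factor $P$ being discrete. Define $j\colon\Tc\to M$ by $j(a,x):=(\phi(a),x)$, and put $F_a:=j\circ f_a$. Then $\pi\circ F_a=\phi$ on $aV$, so $\pi\circ j=\pi_\Tc$. By \eqref{f},
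\[
F_a(b\exp\zeta)=F_a(b)\cdot\rho(\zeta)\quad\text{for }b\in aV\text{ and small }\zeta.
\]
Hence, near $b\in aV\cap a'V$, we have $F_{a'}=h\circ F_a$, where $h\in\Gamma$ sends $F_a(b)$ to $F_{a'}(b)$. So $j$ carries the germs of $\Gamma_\Tc$ to germs of $\Gamma$, and Lemma~\ref{compare} shows that the two H-manifold structures coincide.

Finally, $F_{ca}(cb)=\ell_{\phi(c)}(F_a(b))$ for $c\in P$ and $b\in aV$, which is the assertion about left translations. The last statement is the case $\pg=\g$, $\rho=\id$.
\end{proof}

\end{document}
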